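\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\YMH}{YMH}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Asymptotics of the flow for Higgs $G$--bundles]{Asymptotics of the
Yang--Mills--Higgs flow on the space of Higgs $G$--bundles}
\author{Claude}
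\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected complex reductive group. Biswas and Wilkin proved
that the Yang--Mills--Higgs flow of a Higgs $G$--bundle on a compact
Riemann surface converges to its graded object. We give an asymptotic
expansion of the flow at this limit. The convergence is either
exponential or of exact order $t^{-1/2}$, and an algebraic criterion
decides which. In the second case the expansion has terms of order
$t^{-1/2}$, $(t\log t)^{-1/2}$, $(t\log t\log\log t)^{-1/2}$, and so on.
We also prove that the complex gauge transformations generating the flow
converge smoothly after an explicit renormalization by iterated
logarithms. Asymptotics of this kind were known for vector bundles
without Higgs field, up to a bounded error. The results hold on every
compact K\"ahler manifold, provided the graded object has no
singularities.
\end{abstract}

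\maketitle

\section{Introduction}\label{int}

Atiyah and Bott \cite{AB} proposed the Yang--Mills functional as a Morse
function on the space of holomorphic bundles over a compact Riemann
surface. Daskalopoulos \cite{Da} and R{\aa}de \cite{Ra} supplied the
analysis of its gradient flow. Wilkin \cite{Wi} proved that the
corresponding flow for Higgs vector bundles converges to the graded
object of the Harder--Narasimhan--Seshadri filtration, and Biswas and
Wilkin \cite{BW} carried this over to Higgs $G$--bundles. For Higgs
vector bundles and sheaves in higher dimensions, where the limit can be
singular, see \cite{LZ} and \cite{JZ}.

Less is known about the way in which the limit is approached. The proofs
in \cite{Ra} and \cite{Wi} use a {\L}ojasiewicz inequality, which bounds
the distance to the limit by a negative power of $t$. Woodward \cite{Wo}
gave explicit bounds for moment map flows in finite dimensions. General
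results on the limiting direction of an analytic gradient flow are in
\cite{CH} and \cite{Sc}.

The work closest to ours concerns the Hermitian metric $h(t)$ that
generates the flow. For a holomorphic vector bundle on a Riemann surface,
Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP1}, \cite{HKKP2}
showed that $\log h(t)$ grows like a linear combination of $t$, $\log t$,
$\log\log t,\ldots$, up to an error $O(1)$. Ib\'a\~nez N\'u\~nez
\cite{IN} extended their filtration to general moduli problems. He
conjectured the analogous statement for finite dimensional moment map
flows, and expected it for principal bundles as well. Lam \cite{La1}
proved the finite dimensional conjecture. He also treated semistable
vector bundles with locally free graded object on compact K\"ahler
manifolds. The error in his theorems is again $O(1)$.

In this paper the bounded error is replaced by one that tends to zero in
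$C^\infty$ at a definite rate, and an expansion of the flow itself is
obtained. We do this for Higgs $G$--bundles, with no semistability
assumption. As far as we know, both conclusions are new even for vector
bundles without Higgs field on a Riemann surface.

To state the result, let $(X,\omega)$ be a compact connected K\"ahler
manifold of volume one. Let $G\subset{\rm GL}(r,\mathbb C)$ be a
connected reductive group with maximal compact subgroup
$K=G\cap{\rm U}(r)$. Let $E_K$ be a $C^\infty$ principal $K$--bundle on
$X$, let $E_G$ be its extension to $G$, and let $\cK\subset\cG$ be their
gauge groups. The pairs $z=(\db_A,\theta)$, with $A$ a connection on
$E_K$ and $\theta\in A^{1,0}(\ad(E_G))$, form an affine space $\cB$ for
$$
\cH\,=\,A^{0,1}(\ad(E_G))\oplus A^{1,0}(\ad(E_G))\,.
$$
Sections of $\ad(E_G)$ carry the $L^2$ inner product defined by
$\tr(xy^*)$, and $\cH$ carries \emph{twice} the $L^2$ inner product. Put
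$$
\mu(z)\,=\,i\Lambda_\omega(F_A+[\theta,\theta^*])\,,\qquad
\YMH(z)\,=\,\|\mu(z)\|^2\,.
$$
The downward gradient flow of $\frac12\YMH$ starting at a Higgs pair $z$
is $z(t)=g(t)z$, where $g(t)\in\cG$ solves
\begin{equation}\label{flow}
\dot g g^{-1}\,=\,-\mu(gz)\,,\qquad g(0)\,=\,1\,.
\end{equation}

Let $(E_L,\theta_L)$ be the Levi quotient of the Harder--Narasimhan
reduction of $z$. We say that $z$ has a \emph{regular graded object}
$\Gr(z)$ if this reduction, and a further admissible reduction with
polystable Levi quotient, exist over all of $X$ (Definition \ref{reg}).
\emph{On a Riemann surface every Higgs pair has a regular graded object.}
Finally, put
$$
\ell_0(t)=t\,,\qquad \ell_{j+1}(t)=\log\ell_j(t)\,,\qquad\text{so that}
\qquad \ell_j'=(\ell_0\ell_1\cdots\ell_{j-1})^{-1}\,.
$$

\begin{theorem}\label{main}
Let $z$ be a Higgs pair with a regular graded object. There exist an
integer $n\geq0$, a number $\delta>0$, an element $g_*\in\cG$, a critical
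Higgs pair $z_\infty$ isomorphic to $\Gr(z)$, commuting Hermitian
infinitesimal automorphisms
$\lambda_0=\mu(z_\infty),\lambda_1,\ldots,\lambda_n$ of $z_\infty$, and
nonzero mutually orthogonal vectors $w_1,\ldots,w_n\in\cH$, with the
following properties.
\begin{enumerate}
\item As $t\to\infty$, in every $C^m$ norm,
$$
g(t)\,=\,\bigl(1+O(e^{-\delta\ell_n(t)})\bigr)\,
\exp\Bigl(-\sum_{j=0}^n\ell_j(t)\lambda_j\Bigr)\,g_*\,.
$$
\item As $t\to\infty$, in every $C^m$ norm,
$$
z(t)\,=\,z_\infty+\sum_{j=1}^n\sqrt{\ell_j'(t)}\;w_j
+O\Bigl(\sqrt{\ell_n'(t)}\;e^{-\delta\ell_n(t)}\Bigr)\,.
$$
\item For $j\geq1$ the eigenvalues of $\lambda_j$ are rational constants,
$[\lambda_j,w_j]=\frac12w_j$, and $\|w_j\|=2\|\lambda_j\|$. If $z$ is
replaced by another point of $\cG z$, then $n$ is unchanged and the tuple
$(z_\infty,\lambda_0,\ldots,\lambda_n,w_1,\ldots,w_n)$ changes by an
element of $\cK$.
\item We have $n=0$ if and only if $(E_L,\theta_L)$ is polystable. If
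$n\geq1$, then
$$
\lim_{t\to\infty}t^2\bigl(\YMH(z(t))-\YMH(z_\infty)\bigr)
\,=\,\|\lambda_1\|^2\,\in\,\mathbb Q_{>0}\,.
$$
\end{enumerate}
\end{theorem}

The factor $e^{-\delta\ell_n}$ is $e^{-\delta t}$ for $n=0$, it is
$t^{-\delta}$ for $n=1$, and it is $(\log t)^{-\delta}$ for $n=2$. Thus
the flow converges exponentially if $(E_L,\theta_L)$ is polystable, and
otherwise
$$
z(t)\,=\,z_\infty+\frac{w_1}{\sqrt t}+\frac{w_2}{\sqrt{t\log t}}
+\frac{w_3}{\sqrt{t\log t\log\log t}}+\cdots\,,\qquad w_1\neq0\,.
$$
The main theorem of \cite{BW} is the statement
$z(t)\to z_\infty\cong\Gr(z)$ for $\dim X=1$. The results of
\cite{HKKP2} and \cite{La1} on $h=g^*g$ correspond to the boundedness of
the first factor in (1) and of its inverse. We prove nothing about
singular graded objects in higher dimensions.

The proof compares $g(t)$ with the nearest point in a finite dimensional
reductive group $G_0$ of automorphisms of the expected limit. We show
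that the discrepancy, including its unitary part, converges. We also show
that in the time $\log t$ the nearest point follows a linear moment map
flow, up to an exponentially small error. The argument tolerates errors
of this size, so it can be repeated, and the dimension of the group drops
at each repetition. Neither a {\L}ojasiewicz inequality nor the
convergence theorems quoted above are used.

Several of the ingredients are borrowed. The repeated change of time
$t\mapsto\log t$, and comparison with approximate solutions, come from
\cite{HKKP1} and \cite{HKKP2}. Comparison with the linear flow on a
slice, up to bounded distance, is due to Chen and Sun \cite{CS} and is
the basis of \cite{La1}; see also \cite{La2}. The elements $\lambda_j$
are produced by the optimal one--parameter subgroups of Kempf, Kirwan and
Ness \cite{Ke}, \cite{Ki}, \cite{Ne}, iterated in the manner of \cite{IN}
and \cite{La1}. (We do not need, and do not prove, an identification with
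the stack--theoretic definition in \cite{IN}.) The new step is the
passage from bounded distance to convergence, in Lemma \ref{near} and
Proposition \ref{step}.

Section \ref{sec2} places the Yang--Mills--Higgs flow and its finite
dimensional models in a common setting, and proves the a priori
estimates. Section \ref{sec3} carries out the reduction to $G_0$ for
initial points in a certain normal form. In Section \ref{sec4} the normal
form is obtained from reductions of structure group. Theorem \ref{main}
is proved in Section \ref{sec5}.

\section{The Yang--Mills--Higgs functional}\label{sec2}

A pair $(\db_A,\theta)\in\cB$ is a \emph{Higgs pair} if $\db_A^2=0$,
$\db_A\theta=0$ and $[\theta,\theta]=0$. The group $\cG$ acts on $\cB$ by
$g(\db_A,\theta)=(g\db_Ag^{-1},g\theta g^{-1})$, preserving the Higgs
pairs. The action is affine, and its linear part is conjugation on $\cH$.
For $x\in\Lie\cG$ and $b\in\cH$ we write $xb=[x,b]$. The infinitesimal
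action at $z$ is
$$
\rho_zx\,=\,(-\db_Ax,\,[x,\theta])\,,\qquad\text{and}\qquad
\rho_{z+b}x\,=\,\rho_zx+xb\,.
$$
Let $\fp=i\Lie\cK$ be the space of Hermitian sections of $\ad(E_G)$. If
$\db_A$ changes by $\alpha$, then $A$ changes by $\alpha-\alpha^*$.
Expanding the curvature, and using the K\"ahler identity
$\db_A^*\alpha=-i\Lambda_\omega\partial_A\alpha$, gives the moment map
identity
\begin{equation}\label{mm}
\langle\mu(z+b),\xi\rangle\,=\,\langle\mu(z),\xi\rangle
+{\rm Re}\langle\rho_z\xi,b\rangle+\tfrac12\langle\xi b,b\rangle\,,
\qquad\xi\in\fp\,.
\end{equation}
In particular, the gradient of $\frac12\YMH$ at $z$ is $\rho_z\mu(z)$.

Let $z$ be a Higgs pair. In terms of $h=g^*g$, equation \eqref{flow} is
Donaldson's heat equation \cite{Do} on the associated Higgs vector bundle
of rank $r$. It has a unique smooth solution for all $t\geq0$
\cite[Section 6]{Si}. (Simpson removes the trace, which satisfies a
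linear heat equation.) The equation is also strictly parabolic as an
equation for $\log h\in\fp$, so it is solvable in $\cG$ for a short time.
By uniqueness, and because $G$ is closed in ${\rm GL}(r,\mathbb C)$, we
have $h(t)\in\cG$ for all $t$; compare \cite[Corollary 2.4]{BW}. The
solution of \eqref{flow} is recovered from
$\dot g=\frac12gh^{-1}\dot h$.

We will treat this flow together with finite dimensional analogs of it.

\begin{definition}
A \emph{system} is a collection $(\cK,\cG,\fp,\cB,\cH,\mu,\kappa)$ of one
of the following two kinds.
\begin{itemize}
\item The \emph{gauge system} consists of the objects above, with
$\kappa=0$.
\item In a \emph{linear system}, $\cK$ is a closed subgroup of
${\rm U}(r)$, $\cG$ is its complexification, and $\fp=i\Lie\cK$ has the
inner product $\tr(\xi\eta)$. The space $\cB=\cH$ is a finite dimensional
unitary representation of $\cK$, we put $\rho_zx=xz$ and
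$\langle\mu(z),\xi\rangle=\frac12\langle\xi z,z\rangle$, and
$\kappa=\frac12$.
\end{itemize}
A \emph{trajectory} of $z\in\cB$ is a smooth path
$g:[s_0,\infty)\to\cG$ such that
\begin{equation}\label{traj}
\dot gg^{-1}\,=\,-\mu(e^{\kappa s}gz)+R(s)\,,\qquad R(s)\in\fp\,.
\end{equation}
In a linear system we require $R(s)=O(e^{-\delta s})$ for some
$\delta>0$. In the gauge system we require that $R=0$ and that $z$ is a
Higgs pair; the factor $e^{\kappa s}$ is then absent.
\end{definition}

In both cases $\mu$ is $\cK$--equivariant and \eqref{mm} holds. Define
$q:\cH\to\fp$ and $\Delta_z:\fp\to\fp$ by
$$
\langle q(b),\xi\rangle=\tfrac12\langle\xi b,b\rangle\,,\qquad
\langle\Delta_z\xi,\eta\rangle={\rm Re}\langle\rho_z\xi,\rho_z\eta\rangle\,.
$$
By \eqref{mm}, $\Delta_z$ is the derivative of $\xi\mapsto\mu(e^\xi z)$
at $\xi=0$. In the gauge system $q$ is a pointwise quadratic map, and
$\Delta_z$ is the sum of $\nabla_A^*\nabla_A$ and a pointwise nonnegative
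operator of order zero. Along a trajectory of the gauge system we have
$\dot\mu=-\Delta_{gz}\mu$. So $\sup_X|\mu(gz)|$ is nonincreasing, by the
maximum principle.

The symbol $\|\cdot\|$ denotes the norm of the inner product, and
$\|\cdot\|_\infty$ the supremum norm. In a linear system, supremum and
$C^m$ norms both mean $\|\cdot\|$. An estimate written with $O(\cdot)$
holds in every $C^m$ norm as $s\to\infty$. We write $O_*(s^{-p})$ for a
quantity that is $O(s^{-p+\epsilon})$ for every $\epsilon>0$. The
positive constants $c$, $C$, $\delta$ may change from line to line, and
$\delta$ does not depend on $m$.

\begin{lemma}\label{convex}
In any system, for all $z\in\cB$ and $\xi\in\fp$,
$$
\langle\mu(e^\xi z)-\mu(z),\xi\rangle\,\geq\,
\frac{c\,\|\rho_z\xi\|^2}{1+\|\xi\|_\infty}\,.
$$
\end{lemma}

\begin{proof}
The action is affine, so
$\rho_{e^{\tau\xi}z}\xi=e^{\tau\xi}\rho_z\xi$. By \eqref{mm}, the left
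side equals
$$
\int_0^1\|e^{\tau\xi}\rho_z\xi\|^2\,d\tau\,\geq\,
\|\rho_z\xi\|^2\int_0^1e^{-C\tau\|\xi\|_\infty}\,d\tau\,.
$$
Now use $(1-e^{-x})/x\geq1/(1+x)$ for $x>0$.
\end{proof}

The next lemma is a variant of the estimates of Donaldson \cite{Do} and
Simpson \cite{Si}. It is trivial for linear systems.

\begin{lemma}\label{regular}
Let $g$ be a trajectory of $z$ in the gauge system. Let $\wt g(s)$ be a
path in $\cG$ such that $\wt g(s)z$ is bounded in every $C^m$. Write
$g=ke^\xi\wt g$ with $k\in\cK$ and $\xi\in\fp$.
\begin{enumerate}
\item We have $\|\xi\|_\infty\leq C(1+\|\xi\|)$.
\item If $\|\xi(s)\|\to0$, then $\xi(s)$ is bounded in every $C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi_\pm=\log(r^{-1}\tr e^{\pm2\xi})$, and let $\Delta_X$ be the
nonnegative Laplacian on functions. By \cite[Lemma 3.1]{Si},
$$
\Delta_X\varphi_\pm\,\leq\,C\bigl(|\mu(gz)|+|\mu(\wt gz)|\bigr)\,,
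$$
and the right side is uniformly bounded. The heat semigroup of $X$
preserves inequalities, so for each $\tau>0$
\begin{equation}\label{sub}
\varphi_\pm\,\leq\,e^{-\tau\Delta_X}\varphi_\pm+C\tau
\,\leq\,C_\tau\|\xi\|+C\tau\,.
\end{equation}
Here we used $|\varphi_\pm|\leq2|\xi|$. Since
$|\xi|\leq C(1+\max(\varphi_+,\varphi_-))$, taking $\tau=1$ proves (1).

Suppose that $\|\xi\|\to0$. As $\tau$ is arbitrary, \eqref{sub} gives
$\limsup_{s}\sup_X\varphi_\pm\leq0$. So the nonnegative function
$\tr(e^{2\xi}+e^{-2\xi}-2)$ tends to zero uniformly, and
$\|\xi\|_\infty\to0$.

Fix a large $T$. Put $(\db_B,\phi)=\wt g(T)z$, and put
$g_T(s)=g(s)\wt g(T)^{-1}$ and $h=g_T^*g_T$. Then $h(T)=e^{2\xi(T)}$ and
$$
g_T^{-1}\mu(gz)g_T\,=\,i\Lambda_\omega\bigl(F_B+
\db_B(h^{-1}\partial_Bh)+[\phi,h^{-1}\phi^*h]\bigr)\,.
$$
Multiplying by $2h$, we get
\begin{equation}\label{heat}
-\dot h\,=\,2g_T^*\mu(gz)g_T\,=\,\nabla_B^*\nabla_Bh+\Psi_T(h,\nabla_Bh)\,.
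\end{equation}
Here $\Psi_T$ is polynomial in $h$, $h^{-1}$ and $\nabla_Bh$, of degree
two in $\nabla_Bh$. Its coefficients, and $B$, are bounded in every $C^m$
uniformly in $T$.

The first equality in \eqref{heat} gives $|\dot h|\leq C|h|$. So for any
small $\epsilon>0$ there is $\tau>0$ such that
$\|h(s)-1\|_\infty\leq\epsilon$ for $|s-T|\leq\tau$ and all large $T$.
Fix $p>\dim_{\mathbb R}X+2$. For these $s$, the elliptic $L^p$ estimate
and the Gagliardo--Nirenberg inequality give
$$
\|h-1\|_{W^{2,p}}\,\leq\,C\bigl(1+\|\nabla_Bh\|_{L^{2p}}^2\bigr)
\,\leq\,C+C\epsilon\|h-1\|_{W^{2,p}}\,.
$$
Choose $\epsilon$ with $C\epsilon<\frac12$. Then $h(s)$ is bounded in
$W^{2,p}$ and $\dot h$ is bounded. By the parabolic Sobolev embedding,
$h$ and $\nabla_Bh$ are bounded in a parabolic H\"older norm on
$X\times[T-\tau,T+\tau]$. Repeated use of the interior Schauder estimates
for \eqref{heat} now bounds $h(T)$ in every $C^m$, uniformly in $T$.
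\end{proof}

We will use two standard theorems about a finite dimensional
representation of a reductive group $\Gamma$ that is unitary for a
maximal compact subgroup.
\begin{itemize}
\item[(HM)] If a closed invariant subset $Y$ meets the closure of
$\Gamma v$, then some one--parameter subgroup of $\Gamma$ drives $v$ to a
point of $Y$ as its parameter tends to $0$ (\cite{Bi},
\cite[Theorem 1.4]{Ke}).
\item[(KN)] An orbit is closed if and only if it contains a zero of the
moment map. The stabilizer in $\Gamma$ of such a zero is the
complexification of its stabilizer in the compact subgroup \cite{KN}.
\end{itemize}
A vector is \emph{null} if the closure of its orbit contains $0$. The
null vectors form a closed cone, being the common zeros of the
homogeneous invariant polynomials of positive degree.

\section{Reduction to the stabilizer}\label{sec3}

Fix a system. Let $z_0\in\cB$ and $\lambda=\mu(z_0)$. We call $z_0$
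\emph{stationary} if $\rho_{z_0}\lambda=0$ in the gauge system, and if
$z_0\neq0$ and $\lambda z_0=\frac12z_0$ in a linear system. In either
case $e^{\kappa\tau}e^{-\tau\lambda}z_0=z_0$ for all $\tau\in\mathbb C$.

Let $z_0$ be stationary, and let $K_0$ be its stabilizer in $\cK$. Put
$$
\fp_0\,=\,i\Lie K_0\,=\,\ker\Delta_{z_0}\,,\qquad G_0\,=\,K_0\exp(\fp_0)\,.
$$
The group $G_0$ fixes $z_0$, and it commutes with $\lambda$ because $\mu$
is equivariant. Write $\xi=\xi^0+\xi^\perp$ for the orthogonal
decomposition $\fp=\fp_0\oplus\fp_0^\perp$. By ellipticity, or finite
dimensionality, $\Delta_{z_0}$ is invertible on $\fp_0^\perp$ and
\begin{equation}\label{gap}
\|\rho_{z_0}\xi^\perp\|\,\geq\,c\|\xi^\perp\|\,.
\end{equation}

In the gauge system, $\lambda$ and the elements of $G_0$ are parallel for
the connection of $z_0$. Evaluation at a point identifies $K_0$ with a
closed subgroup of ${\rm U}(r)$, and $G_0$ with its complexification.
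Since $X$ has volume one, it identifies the inner product on $\fp_0$ with
the trace form.

In any system, $\lambda-\kappa$ acts on $\cH$ diagonalizably with
finitely many real eigenvalues. We call them \emph{weights}.

\begin{definition}\label{nf}
A point $z=z_0+a+a_+$ is in \emph{normal form} at the stationary point
$z_0$ if
\begin{enumerate}
\item $a$ has weight zero, and $a_+$ is a sum of vectors of positive
weight,
\item $a$ is orthogonal to $\im\rho_{z_0}=\rho_{z_0}(\Lie\cG)$, and
\item $0$ lies in the closure of $G_0a$.
\end{enumerate}
\end{definition}

For the rest of this section, $z$ is in normal form and $g$ is a
trajectory of $z$. Let $V$ be the linear span of $G_0a$. It is finite
dimensional: in the gauge system, $G_0$ acts through the finite
dimensional space of parallel endomorphisms of $\ad(E_G)$. All vectors in
$V$ have weight zero. The group $G_0$ preserves $\im\rho_{z_0}$ and is
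closed under adjoints, so $V$ is orthogonal to $\im\rho_{z_0}$. By
\eqref{mm},
\begin{equation}\label{slice}
\mu(z_0+b)\,=\,\lambda+q(b)\,,\qquad b\in V\,.
\end{equation}
The action of $K_0$ on $V$ defines a linear system, which we call the
\emph{derived system}. Its moment map $\mu_1(b)$ is the orthogonal
projection of $q(b)$ to $\fp_0$, and $a$ is a null vector in it.

Call a smooth path $\gamma(s)$ in $G_0$ \emph{tame} if
$\dot\gamma\gamma^{-1}\in\fp_0$, the paths $\gamma^{\pm1}$ grow at most
polynomially, and $\gamma a=O(s^{-1/2})$. For a tame path we use the
notation
\begin{equation}\label{not}
\eta=\dot\gamma\gamma^{-1},\qquad b=\gamma a,\qquad
\wt z=e^{\kappa s}\gamma e^{-s\lambda}z,\qquad
g=ke^\xi\gamma e^{-s\lambda},
\end{equation}
where $k\in\cK$ and $\xi\in\fp$. Thus $e^{\kappa s}gz=ke^\xi\wt z$. Since
$a_+$ has positive weights and $\gamma$ grows polynomially,
\begin{equation}\label{zt}
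\wt z\,=\,z_0+b+\gamma e^{-s(\lambda-\kappa)}a_+
\,=\,z_0+b+O(e^{-\delta s})\,.
\end{equation}
Differentiating the last equation in \eqref{not} gives
$$
\Ad(k^{-1})(\dot gg^{-1})\,=\,k^{-1}\dot k+
\frac{e^{\ad\xi}-1}{\ad\xi}\,\dot\xi+e^{\ad\xi}(\eta-\lambda)\,.
$$
By \eqref{traj}, the Hermitian and skew--Hermitian parts of this are
\begin{gather}
\frac{\sinh\ad\xi}{\ad\xi}\,\dot\xi+(\cosh\ad\xi)(\eta-\lambda)
\,=\,-\mu(e^\xi\wt z)+\Ad(k^{-1})R\,,\label{herm}\\
k^{-1}\dot k\,=\,-\frac{\cosh\ad\xi-1}{\ad\xi}\,\dot\xi
-(\sinh\ad\xi)(\eta-\lambda)\,.\label{skew}
\end{gather}

\begin{lemma}\label{lyap}
For a tame path and all large $s$,
$$
\frac12\frac d{ds}\|\xi\|^2\,\leq\,
-\frac{c\,\|\xi^\perp\|^2}{1+\|\xi\|}
-\langle q(b)+\eta,\xi\rangle+Ce^{-\delta s}\|\xi\|\,.
$$
\end{lemma}

\begin{proof}
The operator $\ad\xi$ is self--adjoint and annihilates $\xi$. Pair
\eqref{herm} with $\xi$, and use \eqref{slice} and \eqref{zt}. This gives
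$$
\frac12\frac d{ds}\|\xi\|^2\,\leq\,
-\langle\mu(e^\xi\wt z)-\mu(\wt z),\xi\rangle
-\langle q(b)+\eta,\xi\rangle+Ce^{-\delta s}\|\xi\|\,.
$$
By Lemmas \ref{convex} and \ref{regular}(1), the first term on the right
is at most $-c\|\rho_{\wt z}\xi\|^2/(1+\|\xi\|)$. Now
$$
\rho_{z_0+b}\xi\,=\,\rho_{z_0}\xi^\perp+\xi^0b+\xi^\perp b\,.
$$
The first two summands are orthogonal, because $\xi^0b\in V$. The third
has norm at most $Cs^{-1/2}\|\xi^\perp\|$. So \eqref{gap} implies
\begin{equation}\label{gap2}
\|\rho_{z_0+b}\xi\|\,\geq\,c\|\xi^\perp\|
\end{equation}
for large $s$; this holds for every $\xi\in\fp$. By \eqref{zt},
$\|\rho_{\wt z}\xi\|^2\geq c\|\xi^\perp\|^2-Ce^{-2\delta s}\|\xi\|^2$,
and the lemma follows.
\end{proof}

The following observation will be used three times. Let $x(s)\in\fp$ be
bounded in every $C^m$, and suppose that
\begin{equation}\label{ode}
\frac d{ds}\|x\|^2\,\leq\,-c\|x\|^2+\beta(s)\|x\|\,.
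\end{equation}
If $\beta=O_*(s^{-p})$ with $p>0$, then $x=O_*(s^{-p})$. If $\beta$
decays exponentially, then $x=O(e^{-\delta s})$ for some $\delta>0$.
Indeed, the right side of \eqref{ode} is at most
$-\frac c2\|x\|^2+C\beta^2$, and integration gives these bounds for
$\|x\|$. They pass to the $C^m$ norms by the interpolation inequality
$\|x\|_{C^m}\leq C\|x\|^{1-\epsilon}\|x\|_{C^{m'}}^\epsilon$, which holds
for $m'$ large in terms of $m$ and $\epsilon$.

\begin{lemma}\label{near}
There is a tame path for which $\xi(s)\in\fp_0^\perp$ and
$\xi=O_*(s^{-1})$. If $a=0$, then moreover $\xi=O(e^{-\delta s})$.
\end{lemma}

\begin{proof}
First let $\gamma_1$ solve
$\dot\gamma_1\gamma_1^{-1}=-\mu_1(\gamma_1a)$ with $\gamma_1(0)=1$. By
(KN), $\mu_1$ does not vanish at any nonzero null vector. Hence
$\|\mu_1(v)\|\geq c\|v\|^2$ on the closed cone of null vectors of $V$,
and
$$
\frac d{ds}\|\gamma_1a\|^2\,=\,-4\|\mu_1(\gamma_1a)\|^2
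\,\leq\,-c\|\gamma_1a\|^4\,.
$$
So $\gamma_1$ exists for all $s\geq0$, and we have
$\gamma_1a=O(s^{-1/2})$ and $\dot\gamma_1\gamma_1^{-1}=O(s^{-1})$.
Therefore $\gamma_1$ is tame.

For this path, $q(b)+\eta=q(b)-\mu_1(b)$ lies in $\fp_0^\perp$ and is
$O(s^{-1})$. With $c$ as in Lemma \ref{lyap}, we get
$$
|\langle q(b)+\eta,\xi\rangle|\,\leq\,\frac Cs\|\xi^\perp\|\,\leq\,
\frac{c\,\|\xi^\perp\|^2}{1+\|\xi\|}+\frac{C'(1+\|\xi\|)}{s^2}\,.
$$
That lemma now gives
$\frac d{ds}\|\xi\|^2\leq Cs^{-2}(1+\|\xi\|^2)$. So $\|\xi\|$ is bounded
for the path $\gamma_1$.

For $g',g''\in\cG$ put $d(g',g'')=\|x\|$, where
$g'(g'')^{-1}\in\cK e^x$ and $x\in\fp$. In a linear system this is the
distance of the nonpositively curved symmetric space
$\cK\backslash\cG$. In the gauge system it is the $L^2$ norm of the
pointwise distance in $K\backslash G$. We have just shown that
$d(ge^{s\lambda},\gamma_1)$ is bounded.

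The symmetric space $K_0\backslash G_0$ is totally geodesic; in the gauge
system this is true at each point of $X$. So the function
$\gamma\mapsto d(g(s)e^{s\lambda},\gamma)^2$ on $K_0\backslash G_0$ is
smooth and proper, with positive definite Hessian. It has a unique
minimum, which depends smoothly on $s$ by the implicit function theorem.
Lift the minima to a path $\gamma(s)$ in $G_0$ with
$\dot\gamma\gamma^{-1}\in\fp_0$. By the triangle inequality,
$d(\gamma,\gamma_1)\leq2d(ge^{s\lambda},\gamma_1)$. Hence
$\gamma\gamma_1^{-1}$ stays in a compact subset of $G_0$, and $\gamma$ is
tame.

For the path $\gamma$, the norm $\|\xi\|$ is bounded, and the vanishing
of the first variation says that $\xi\in\fp_0^\perp$. In particular
$\langle\eta,\xi\rangle=0$. Lemma \ref{lyap} becomes
$$
\frac d{ds}\|\xi\|^2\,\leq\,-c\|\xi\|^2+
C\bigl(\|b\|^2+e^{-\delta s}\bigr)\|\xi\|\,.
$$
Here $\|b\|^2=O(s^{-1})$, and $b=0$ if $a=0$. Thus $\|\xi\|\to0$, and
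$\xi$ is bounded in every $C^m$ by Lemma \ref{regular}(2). The
observation following \eqref{ode} completes the proof.
\end{proof}

\begin{proposition}\label{step}
Let $z=z_0+a+a_+$ be in normal form, and let $g$ be a trajectory of $z$.
\begin{enumerate}
\item If $a=0$, there are $u\in\cK$ and $\gamma_\infty\in G_0$ such that
$$
g=\bigl(u+O(e^{-\delta s})\bigr)e^{-s\lambda}\gamma_\infty\,,\qquad
e^{\kappa s}gz=uz_0+O(e^{-\delta s})\,.
$$
\item If $a\neq0$, there are $u\in\cK$ and a path $\gamma$ in $G_0$ such
that
$$
g=\bigl(u+O_*(s^{-1})\bigr)e^{-s\lambda}\gamma\,,\qquad
e^{\kappa s}gz=u(z_0+\gamma a)+O_*(s^{-1})\,,
$$
and $\sigma\mapsto\gamma(e^\sigma)$ is a trajectory of $a$ in the derived
system.
\item In the gauge system, the path in {\rm (2)} satisfies
$$
\|\mu(gz)\|^2\,=\,\|\lambda\|^2+\|\mu_1(\gamma a)\|^2+O_*(s^{-5/2})\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\gamma$ from Lemma \ref{near}. Taylor's formula, with \eqref{slice}
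and \eqref{zt}, gives
\begin{equation}\label{taylor}
\mu(e^\xi\wt z)\,=\,\lambda+q(b)+\Delta_{z_0+b}\xi+O_*(s^{-2})\,.
\end{equation}
It follows from \eqref{herm} that
\begin{equation}\label{vel}
\frac{\sinh\ad\xi}{\ad\xi}\,\dot\xi+(\cosh\ad\xi)\eta\,=\,O_*(s^{-1})\,.
\end{equation}
The two operators on the left tend to the identity, and
$\dot\xi\in\fp_0^\perp$ is orthogonal to $\eta\in\fp_0$. So
$\|\dot\xi\|+\|\eta\|=O_*(s^{-1})$. Since $\fp_0$ is finite dimensional,
$\eta=O_*(s^{-1})$ in every $C^m$. Solving \eqref{vel} for $\dot\xi$
gives the same bound for $\dot\xi$.

If $a=0$, the right side of \eqref{vel} is $O(e^{-\delta s})$. Then the
same argument shows that $\eta$ and $\dot\xi$ are $O(e^{-\delta s})$, and
by \eqref{skew} so is $k^{-1}\dot k$. Hence $k$ and $\gamma$ converge
exponentially, to limits $u$ and $\gamma_\infty$. This proves (1).

Now let $a\neq0$. Substituting the bounds for $\xi$, $\dot\xi$ and $\eta$
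into \eqref{herm} and \eqref{skew}, we obtain
\begin{gather}
\dot\xi+\Delta_{z_0+b}\xi+\eta+q(b)\,=\,O_*(s^{-2})\,,\label{lin}\\
k^{-1}\dot k\,=\,[\xi,\lambda]+O_*(s^{-2})\,.\label{link}
\end{gather}
We have $\Delta_{z_0+b}\xi=\Delta_{z_0}\xi+O_*(s^{-3/2})$, and both
$\dot\xi$ and $\Delta_{z_0}\xi$ lie in $\fp_0^\perp$. So the projection
of \eqref{lin} to $\fp_0$ is
\begin{equation}\label{eta}
\eta\,=\,-\mu_1(b)+O_*(s^{-3/2})\,.
\end{equation}
Put $s=e^\sigma$. Since $\mu_1$ is quadratic, \eqref{eta} gives
$$
\frac{d\gamma}{d\sigma}\gamma^{-1}\,=\,
-\mu_1(e^{\sigma/2}\gamma a)+O(e^{-\sigma/4})\,.
$$
This is equation \eqref{traj} for the derived system.

It remains to show that $k$ converges. The bound $\xi=O_*(s^{-1})$ does
not make \eqref{link} integrable, so we improve it for $[\xi,\lambda]$ by
a symmetry argument. For real $\tau$, the element
$e^{i\tau\lambda}\in\cK$ acts on $b$ and on $z_0+b$ by the scalar
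$e^{i\kappa\tau}$. Such a scalar changes neither $q(b)$ nor
$\Delta_{z_0+b}$. So the skew--adjoint operator $J=\ad(i\lambda)$ on
$\fp$ annihilates $q(b)$ and commutes with $\Delta_{z_0+b}$. It also
annihilates $\fp_0$. Hence $\zeta=J\xi$ lies in $\fp_0^\perp$, and
applying $J$ to \eqref{lin} gives
$$
\dot\zeta+\Delta_{z_0+b}\zeta\,=\,O_*(s^{-2})\,.
$$
By \eqref{gap2}, $\zeta$ satisfies \eqref{ode} with $\beta=O_*(s^{-2})$.
Therefore
\begin{equation}\label{comm}
[\xi,\lambda]\,=\,O_*(s^{-2})\,.
\end{equation}
Now $k^{-1}\dot k=O_*(s^{-2})$. By Gronwall's inequality $k$ is bounded
in every $C^m$, and then $k=u+O_*(s^{-1})$ for some $u\in\cK$. Together
with \eqref{not} and \eqref{zt}, this proves (2).

For (3), put
$x=\xi+\Delta_{z_0}^{-1}(q(b)-\mu_1(b))\in\fp_0^\perp$. Since
$\dot b=\eta b=O_*(s^{-3/2})$, we have $\dot x=\dot\xi+O_*(s^{-2})$. So
\eqref{lin} and \eqref{eta} give
$\dot x+\Delta_{z_0}x=O_*(s^{-3/2})$. By \eqref{gap} and \eqref{ode},
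$x=O_*(s^{-3/2})$. Then \eqref{taylor} becomes
$\mu(e^\xi\wt z)-\lambda=\mu_1(b)+O_*(s^{-3/2})$, and hence
$$
\|\mu(e^\xi\wt z)-\lambda\|^2\,=\,\|\mu_1(b)\|^2+O_*(s^{-5/2})\,.
$$
To estimate the cross term, write $e^\xi\wt z=z_0+y$, so that
$y=O(s^{-1/2})$. As $\rho_{z_0}\lambda=0$, identity \eqref{mm} gives
$2\langle\mu(e^\xi\wt z)-\lambda,\lambda\rangle=\langle\lambda y,y\rangle$.
By \eqref{comm} and \eqref{zt},
$$
\lambda y\,=\,\rho_{e^\xi\wt z}\lambda\,=\,
e^\xi\rho_{\wt z}(e^{-\ad\xi}\lambda)\,=\,
e^\xi\rho_{\wt z}\lambda+O_*(s^{-2})\,=\,O_*(s^{-2})\,.
$$
So the cross term is $O_*(s^{-5/2})$. Since
$\|\mu(gz)\|=\|\mu(e^\xi\wt z)\|$, this proves (3).
\end{proof}

\section{Reduction of structure group}\label{sec4}

We now show that the orbits we need contain points in normal form.

\begin{lemma}\label{coulomb}
In any system, let $z_0$ be stationary and let $\nu\in\fp_0$. Suppose
that $z=z_0+a+a_+$ satisfies condition {\rm (1)} of Definition \ref{nf},
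and that $a$ is a sum of eigenvectors of $\nu$ with positive eigenvalues.
Then some element of $\cG$ commuting with $\lambda$ takes $z$ to a point
in normal form at $z_0$.
\end{lemma}

\begin{proof}
We have $\cH=\im\rho_{z_0}\oplus(\im\rho_{z_0})^\perp$; in the gauge
system this holds because $\rho_{z_0}^*\rho_{z_0}$ is elliptic. The map
$\rho_{z_0}$ intertwines $\ad\lambda$ with $\lambda-\kappa$, and
$\ad\nu$ with $\nu$. So the commuting self--adjoint operators $\lambda$
and $\nu$ preserve both summands.

Write $a=\sum_{\alpha>0}a_\alpha$ with $\nu a_\alpha=\alpha a_\alpha$.
Let $\alpha$ be the smallest eigenvalue, if there is one, for which
$a_\alpha$ is not orthogonal to $\im\rho_{z_0}$. Choose $x\in\Lie\cG$
with
$$
[\lambda,x]=0\,,\qquad[\nu,x]=\alpha x\,,\qquad
a_\alpha-\rho_{z_0}x\,\perp\,\im\rho_{z_0}\,.
$$
Then $e^{-x}(z_0+a)$ differs from $z_0+a-\rho_{z_0}x$ by terms of weight
zero whose $\nu$--eigenvalues exceed $\alpha$. The vector $e^{-x}a_+$
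still has positive weights. So $e^{-x}z$ satisfies the hypotheses of the
lemma, and its weight zero components with $\nu$--eigenvalue at most
$\alpha$ are orthogonal to $\im\rho_{z_0}$.

The operator $\nu$ has finitely many eigenvalues, so condition (2) of
Definition \ref{nf} holds after finitely many steps. Condition (3) holds
because $e^{-\tau\nu}a\to0$ as $\tau\to\infty$.
\end{proof}

The first half of the next proof is the argument of Kempf, Kirwan and
Ness \cite{Ke}, \cite{Ki}, \cite{Ne}.

\begin{lemma}\label{nflin}
In a linear system, the orbit of a nonzero null vector $v$ contains a
point in normal form, at a stationary point $z_0$ for which
$\lambda=\mu(z_0)$ has rational eigenvalues on $\mathbb C^r$. Moreover,
$$
\|z_0\|=2\|\lambda\|\,,\qquad V\perp z_0\,,\qquad\dim K_0<\dim\cK\,.
$$
\end{lemma}

\begin{proof}
Let $\cG^\circ$ be the identity component of $\cG$. Fix a maximal torus
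$T$ of $\cK$, and put $\mathfrak t=i\Lie T$. Consider the pairs
$(x,\lambda)\in\cG^\circ v\times\mathfrak t$ such that $x$ is a sum of
eigenvectors of $\lambda$ with eigenvalues at least $\frac12$. Such pairs
exist by (HM). For a given $x$ the possible $\lambda$ form a rational
polyhedron, and only finitely many polyhedra arise. So there is a pair
with $\|\lambda\|$ minimal. This $\lambda$ is nonzero, and it is rational
because the trace form is rational on $\mathfrak t$. Write $x=x_0+x_+$,
where $x_0$ is the component with eigenvalue $\frac12$.

Since $\lambda$ is rational, there is a connected reductive algebraic
subgroup $Z\subset\cG^\circ$, closed under adjoints, with
$$
\Lie Z\,=\,\{y\in\Lie\cG\ :\ [y,\lambda]=0,\ \tr(y\lambda)=0\}\,.
$$
It preserves the eigenspaces of $\lambda$, so we may replace $x$ by any
point of $Zx$.

We claim that $x_0$ is not null for $Z$. Otherwise, by (HM), we can
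arrange that $x_0$ is a (possibly empty) sum of eigenvectors with
positive eigenvalues for some $\nu\in\mathfrak t$ orthogonal to
$\lambda$. For small $\epsilon>0$, the eigenvalues of
$\lambda+\epsilon\nu$ occurring in $x$ are then at least
$\frac12+c\epsilon$. But
$\|\lambda+\epsilon\nu\|^2=\|\lambda\|^2+\epsilon^2\|\nu\|^2$, so
$(\lambda+\epsilon\nu)/(1+2c\epsilon)$ contradicts minimality. This
proves the claim.

By (KN), the closed orbit in $\overline{Zx_0}$ contains a vector
$z_0\neq0$ with $\mu(z_0)$ orthogonal to $\fp\cap\Lie Z$. As
$\lambda z_0=\frac12z_0$, the element $\mu(z_0)$ commutes with $\lambda$.
So it is a multiple of $\lambda$, and the multiple is positive because
\begin{equation}\label{norm}
\langle\mu(z_0),\lambda\rangle\,=\,\tfrac14\|z_0\|^2\,.
\end{equation}
After applying a suitable $e^{\tau\lambda}$ to $x$ and $z_0$, we have
$\mu(z_0)=\lambda$. Thus $z_0$ is stationary.

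By (HM), after moving $x$ in $Zx$, some one--parameter subgroup of $Z$
drives $x_0$ to $z_0$. It lies in the stabilizer of $z_0$ in $Z$, which
is the complexification of $K_0\cap Z$ by (KN). Moving $x$ by an element
of this stabilizer, we may assume that the subgroup has the form
$e^\tau\mapsto e^{\tau\nu}$ with $\nu\in\fp_0$. Lemma \ref{coulomb} now
applies, with $a=x_0-z_0$ and $a_+=x_+$.

Finally, \eqref{norm} gives $\|z_0\|=2\|\lambda\|$. Since
$z_0=2\rho_{z_0}\lambda\neq0$, we have $V\perp z_0$ and
$\lambda\notin\fp_0$.
\end{proof}

We return to Higgs pairs. A \emph{reduction} of a Higgs $G$--bundle is a
holomorphic reduction of structure group over all of $X$ such that the
Higgs field takes values in its adjoint bundle. Degrees are computed with
$\omega$. We use the Hitchin--Kobayashi correspondence in the following
form (\cite{Si}, \cite{BS}). For a connected reductive group $M$, a Higgs
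$M$--bundle is polystable if and only if it has a $C^\infty$ reduction to
a maximal compact subgroup for which
$i\Lambda_\omega(F+[\theta,\theta^*])$ is a constant element of the
center of $\Lie M$. Such a reduction is called Hermitian--Einstein.

\begin{definition}\label{reg}
A Higgs pair $z$ has a \emph{regular graded object} if the following
reductions exist.
\begin{enumerate}
\item A reduction $E_P$ of $z$ to a parabolic subgroup $P\subset G$ with
Levi quotient $L$, such that the induced Higgs $L$--bundle
$(E_L,\theta_L)$ is semistable, and $\deg E_P(\chi)>0$ for each
nontrivial character $\chi$ of $P$ that is a nonnegative integral
combination of simple roots (for a Borel subgroup in $P$).
\item A reduction $E_Q$ of $(E_L,\theta_L)$ to a parabolic subgroup
$Q\subset L$ with Levi quotient $M$, such that the induced Higgs
$M$--bundle $(E_M,\theta_M)$ is polystable. We require $E_Q$ to be
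\emph{admissible}: $\deg E_Q(\chi)=0$ for each character $\chi$ of $Q$
that is trivial on the center of $L$.
\end{enumerate}
If $(E_L,\theta_L)$ is polystable, we take $Q=L$. We write $\Gr(z)$ for
the extension of $(E_M,\theta_M)$ to $G$, where $M$ is embedded as a Levi
subgroup.
\end{definition}

On a Riemann surface both reductions always exist. The first is the
Harder--Narasimhan reduction \cite{DP}. For the second one can take the
socle reduction \cite[Theorem 4.4]{BW}, or a Jordan--H\"older reduction
\cite{GO}. With the socle reduction, $\Gr(z)$ is the limit described in
\cite{BW}.

\begin{lemma}\label{nfgauge}
If $z$ has a regular graded object, then $\cG z$ contains a point
$z_0+a+a_+$ in normal form with $z_0\cong\Gr(z)$, such that $a=0$ if and
only if $(E_L,\theta_L)$ is polystable.
\end{lemma}

\begin{proof}
Realize $M\subset L\subset G$ as Levi subgroups closed under adjoints.
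Let $\mathfrak u_P$ and $\mathfrak u_Q$ be the Lie algebras of the
unipotent radicals of $P$ and $Q$. The inverse image $P'\subset P$ of $Q$
has Lie algebra $\Lie M\oplus\mathfrak u_Q\oplus\mathfrak u_P$, and $E_Q$
determines a reduction of $z$ to $P'$. Since $P'/M$ is contractible, this
has a $C^\infty$ reduction to $M$, which we identify with $E_M$. Then
$$
z\,=\,z_0+a+a_+\,,
$$
where $z_0$ is induced by $(E_M,\theta_M)$, and the forms $a$ and $a_+$
take values in $E_M(\mathfrak u_Q)$ and $E_M(\mathfrak u_P)$
respectively. The pair $z_0+a$ on $E_M\times_ML$ is $(E_L,\theta_L)$.

A Hermitian--Einstein reduction of $E_M$ to $M\cap K$ gives a reduction
of $E_G$ to $K$. The group $\cG$ acts transitively on reductions to $K$.
So, after moving $z$ in its orbit, we may assume that this reduction is
$E_K$. Then $\lambda=\mu(z_0)$ is a constant central element of
$\Lie M$, and $z_0$ is stationary.

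By Chern--Weil theory, $d\chi(\lambda)$ is a fixed positive multiple of
$\deg E_M(\chi)$ for every character $\chi$ of $M$. Admissibility
therefore implies that $\lambda$ is central in $\Lie L$. Let $\alpha$ be
a root occurring in $\mathfrak u_P$, for a maximal torus of $M$. Put
$\chi=\sum_{w\in W_L}w\alpha$, where $W_L$ is the Weyl group of $L$. This
is a character of $P$ of the kind in Definition \ref{reg}(1), so
$|W_L|\,\alpha(\lambda)=d\chi(\lambda)>0$. Hence $a$ has weight zero,
$a_+$ has positive weights, and the centralizer of $\lambda$ in $G$ is
$L$.

Choose a Hermitian central element $\nu$ of $\Lie M$ with positive
eigenvalues on $\mathfrak u_Q$. It defines an element of $\fp_0$, and
Lemma \ref{coulomb} puts $z$ in normal form. The gauge transformation
used there commutes with $\lambda$, so it is an automorphism of
$E_M\times_ML$. Thus the new $z_0+a$ is still isomorphic to
$(E_L,\theta_L)$. If the new $a$ is zero, then $(E_L,\theta_L)$ has a
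Hermitian--Einstein reduction, so it is polystable. Conversely, if it is
polystable, then $Q=L$ and $a=0$ from the start.
\end{proof}

\section{Asymptotics of the flow}\label{sec5}

\begin{theorem}\label{all}
Let $z$ be either a nonzero null vector in a linear system, or a Higgs
pair with a regular graded object in the gauge system. Let $z_0+a+a_+$ be
a normal form given by Lemma \ref{nflin} or Lemma \ref{nfgauge}, and put
$\lambda_0=\mu(z_0)$. There exist $n\geq0$, commuting elements
$\lambda_1,\ldots,\lambda_n\in\fp_0$ with rational eigenvalues, and
nonzero mutually orthogonal vectors $w_1,\ldots,w_n\in V$, such that:
\begin{enumerate}
\item $n=0$ if and only if $a=0$;
\item $\lambda_jw_j=\frac12w_j$ and $\|w_j\|=2\|\lambda_j\|$ for
$1\leq j\leq n$;
\item for every trajectory $g$ of any $z'\in\cG z$ there are $u\in\cK$,
$g_*\in\cG$ and $\delta>0$ with
\begin{align*}
g&\,=\,\bigl(u+O(e^{-\delta\ell_n})\bigr)
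\exp\Bigl(-\sum_{j=0}^n\ell_j\lambda_j\Bigr)g_*\,,\\
e^{\kappa s}gz'&\,=\,u\Bigl(z_0+\sum_{j=1}^n\sqrt{\ell_j'}\,w_j\Bigr)
+O\bigl(\sqrt{\ell_n'}\,e^{-\delta\ell_n}\bigr)\,.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
We treat linear systems first, by induction on $\dim\cK$, and then the
gauge system. If $\dim\cK=0$ there is no nonzero null vector. The derived
system of a linear system has a group of smaller dimension, by Lemma
\ref{nflin}, and the derived system of the gauge system is linear. So in
each case we may assume the theorem for the derived system.

If $g$ is a trajectory of $z'$ and $g_1\in\cG$, then $gg_1^{-1}$ is a
trajectory of $g_1z'$. Hence it suffices to prove (3) for
$z'=z_0+a+a_+$. If $a=0$, take $n=0$ and apply Proposition \ref{step}(1).

Let $a\neq0$, and apply the theorem to the null vector $a$ of the derived
system. We raise the indices of the resulting data by one. Thus the
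integer is called $n-1$, the stationary point $w_1$, the Hermitian
elements $\lambda_1=\mu_1(w_1),\lambda_2,\ldots,\lambda_n$, and the
vectors $w_2,\ldots,w_n$. These do not depend on $g$. The elements
$\lambda_2,\ldots,\lambda_n$ annihilate $w_1$, so they commute with
$\lambda_1$. The remaining assertions about the $\lambda_j$ and $w_j$
follow from Lemma \ref{nflin} for $j=1$, and from the inductive
hypothesis for $j\geq2$.

Let $u_0\in\cK$ and $\gamma$ be given by Proposition \ref{step}(2). Then
$\gamma(e^\sigma)$ is a trajectory of $a$. We have
$\ell_{j-1}(\log s)=\ell_j(s)$ and $\ell_{j-1}'(\log s)=s\,\ell_j'(s)$.
So the inductive hypothesis gives $u_1\in K_0$ and $\gamma_*\in G_0$ with
\begin{align}
\gamma(s)&\,=\,\bigl(u_1+O(e^{-\delta\ell_n})\bigr)
\exp\Bigl(-\sum_{j=1}^n\ell_j\lambda_j\Bigr)\gamma_*\,,\label{ga1}\\
\gamma(s)a&\,=\,u_1\sum_{j=1}^n\sqrt{\ell_j'}\,w_j
+O\bigl(\sqrt{\ell_n'}\,e^{-\delta\ell_n}\bigr)\,.\label{ga2}
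\end{align}
In the gauge system these estimates hold in every $C^m$, because the
elements of $G_0$ are parallel and $V$ is finite dimensional.

We may take $\delta<\frac12$. As $n\geq1$, every term that is
$O_*(s^{-1})$ is then $O(\sqrt{\ell_n'}\,e^{-\delta\ell_n})$. Substitute
\eqref{ga1} and \eqref{ga2} into Proposition \ref{step}(2). All three
factors in \eqref{ga1} lie in $G_0$ and so commute with
$e^{-s\lambda_0}$, and $u_1$ fixes $z_0$. We obtain (3) with $u=u_0u_1$
and $g_*=\gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution of \eqref{flow} is a trajectory of $z$ in the gauge system.
Apply Theorem \ref{all} and put $z_\infty=uz_0$. Replace $\lambda_j$,
$w_j$ and $g_*$ by $u\lambda_ju^{-1}$, $uw_j$ and $ug_*$. This gives (1)
and (2). It also gives (3), because the data $n$, $z_0$, $\lambda_j$,
$w_j$ of Theorem \ref{all} serve for the whole orbit. Lemma \ref{nfgauge}
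shows that $z_\infty\cong\Gr(z)$, and that $n=0$ exactly when
$(E_L,\theta_L)$ is polystable.

If $n\geq1$, then $\sqrt t\,\gamma(t)a\to u_1w_1$ by \eqref{ga2}. Since
$\mu_1(w_1)=\lambda_1$, it follows that
$t\|\mu_1(\gamma(t)a)\|\to\|\lambda_1\|$. Proposition \ref{step}(3) now
gives the limit in (4). It is positive and rational because $\lambda_1$
is nonzero and has rational eigenvalues.
\end{proof}

\begin{remark}
The coefficients $w_j$ are harmonic infinitesimal deformations of
$z_\infty$. They are orthogonal to $\im\rho_{z_\infty}$ by construction.
The equations defining Higgs pairs are quadratic, so their linearization
$D$ at $z_\infty$ satisfies $D(z(t)-z_\infty)=O(t^{-1})$. Comparing
orders of decay in Theorem \ref{main}(2) gives $Dw_j=0$ for each $j$.
\end{remark}

\begin{remark}
Here is an example for general $G$. Let $\alpha\neq0$ be a holomorphic
one--form on a Riemann surface $X$, let $N\in\Lie G$ be nilpotent and
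nonzero, and take $z=(\db,N\alpha)$ on the trivial bundle. After
conjugation, $N$, $H=[N,N^*]$ and $N^*$ form an
$\mathfrak{sl}_2$--triple. The pair $z$ is in normal form at
$z_0=(\db,0)$, with $G_0=G$ and $a=(0,N\alpha)$. The orbit $Ga$ contains
$\tau a$ for all $\tau>0$, and
$\mu_1(\tau a)=\tau^2\|\alpha\|_{L^2}^2H$. So it contains a stationary
point of the derived system, with moment map $H/4$. Hence $n=1$ and
$\lambda_1$ is conjugate to $H/4$. For every initial point in $\cG z$ we
get
$$
\lim_{t\to\infty}t^2\YMH(z(t))\,=\,\frac{\tr H^2}{16}\,,\qquad
\lim_{t\to\infty}t\,\|z(t)-z_\infty\|^2\,=\,\frac{\tr H^2}{4}\,.
$$
The limit $z_\infty$ is isomorphic to the trivial Higgs bundle for every
$N$, whereas $\lambda_1$ determines the nilpotent orbit of $N$.
\end{remark}

\end{document}
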